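\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Conj*}{Conjecture}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{Thm}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\barF}{\overline{\FF}}

\begin{document}

\title[The Casas-Alvero conjecture: more degrees, and few roots]
{The Casas-Alvero conjecture for more degrees, and for polynomials with few
roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial in characteristic zero that shares a root with each of its
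non-constant derivatives should, according to Casas-Alvero, have only one root.
Graf von Bothmer, Labs, Schicho and van de Woestijne proved this in the degrees
$p^k$ and $2p^k$. We show that every degree $n$ in which the conjecture is true
yields the degrees $np^k$ for all but at most $(n!)^2$ primes $p$. This gives
more degrees, by an unbounded factor, than the explicit criteria known so far.

We also prove the conjecture in \emph{every} sufficiently large degree $d$ for
polynomials with at most $\log\log d$ distinct roots, and in almost every degree
for polynomials with at most $\log d/(\log\log d)^2$ distinct roots. The previous
bound was four roots. The full conjecture remains open.
\end{abstract}

\maketitle

\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

Let $P$ be a polynomial in one variable over a field $\KK$. Its Hasse
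derivatives $P_i$ are defined by $P(X+Y)=\sum_i P_i(X)Y^i$, so that
$i!\,P_i$ is the usual $i$th derivative. The following question arose from
Casas-Alvero's work on polar germs \cite{CA}.

\begin{Conj*}[Casas-Alvero]
  Suppose that $\KK$ has characteristic $0$, that $P$ is monic of degree $d$,
  and that none of $P_1,\ldots,P_{d-1}$ is coprime to $P$. Then
  $P=(X-\alpha)^d$ with $\alpha\in\KK$.
\end{Conj*}

Graf von Bothmer, Labs, Schicho and van de Woestijne \cite{BLSW} settled the
degrees $p^k$ and $2p^k$ by reduction modulo the prime $p$. Their method reaches
$np^k$ whenever $p$ is \emph{good} for $n$, that is, whenever the analogous
statement in degree $n$ is true over $\barF_p$. The remaining, \emph{bad}, primes
have been listed for $n\le7$ \cite{DJ,CS,CLO}, and degree $12$ was settled by
computer \cite{CLO}. If the Conjecture holds in degree $n$, then there are
finitely many bad primes \cite{BLSW}, and Schaub and Spivakovsky \cite{SS} gave
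an upper bound for them, which exceeds $\binom{n(n-1)/2}{n-2}!$\,. The first
open degree is $20$.

In arbitrary degree, it is known that a counter-example has at least five
distinct roots \cite{LO,CLO} and, once centred, at least four terms \cite{Mar}.
Ghosh \cite{Gh1} has bounded the dimension of the variety of counter-examples.
His proof of the whole Conjecture \cite{Gh2} is, in its current version,
conditional on an unproved analytic hypothesis.

We prove two results. The first, in Section \ref{sec:primes}, enlarges the set
of degrees. We write $\log_j$ for the $j$-fold iterated logarithm.

\begin{ThmA}
  {\rm (i)} If the Conjecture holds in degree $n$, then it holds in degree
  $np^k$ for all $k\ge0$ and all primes $p$, with fewer than $(n!)^2$ exceptional
  primes, each of them less than $15^{(n-1)!}$.

  {\rm (ii)} For each $j\ge3$ and all sufficiently large $x$, the Conjecture
  holds in at least
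  $$
    \frac{x}{\log x}\,\log_3x\,\log_4x\cdots\log_jx
  $$
  degrees $d\le x$.
\end{ThmA}

Part (i) is a quantitative refinement of \cite{BLSW} and \cite{SS}. By
comparison with (ii), the lists and the bound quoted above cover
$O(x\log_3x/\log x)$ degrees up to $x$ (Remark \ref{rem:compare}). The second
result, in Section \ref{sec:roots}, needs a different method. It applies in all
large degrees, including those in which reduction modulo a prime fails.

\begin{ThmB}
  The Conjecture holds for the polynomials of degree $d$ with at most $r$
  distinct roots as soon as
  \begin{itemize}
    \item $d$ is divisible by a prime power $q\ge(2r)^{12r}$, or
    \item $d\ge(2r)^{6r2^r}$.
  \end{itemize}
  In particular, it holds with $r\le\log\log d$ for all sufficiently large $d$,
  and with $r\le\log d/(\log\log d)^2$ for a set of degrees $d$ of density one.
\end{ThmB}

We know of no earlier lower bound for the number of roots of a counter-example
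that grows with the degree. We do not prove the full Conjecture: the count in
Theorem A is $o(x)$, and neither theorem decides degree $20$. Section
\ref{sec:examples} contains examples that mark the limits of the method, and
Section \ref{sec:computational} discusses the size of the bounds.

\subsection*{Notations and definitions.}
Roots are taken in an algebraic closure. A \emph{counter-example} of degree $d$,
in any characteristic, is a monic polynomial $P$ of that degree which has at
least two distinct roots and shares a root with each of $P_1,\ldots,P_{d-1}$.
Affine changes of the variable preserve this property. A finitely generated
field of characteristic $0$ embeds in $\CC$, so in characteristic $0$ we always
take $\KK=\CC$. The order of a rational function $F$ at a point $z$ is
$\ord_zF$. For a polynomial $F$ in any number of variables, $\|F\|$ is the sum
of the absolute values of its coefficients.

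%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting bad primes, or Large but Few}
\label{sec:primes}

Our starting point is the criterion mentioned in the Introduction.

\begin{Prop}[{\cite[Propositions 2.2 and 2.6]{BLSW}}] \label{prop:lift}
  If there is no counter-example of degree $n$ over $\barF_p$, then the
  Conjecture holds in degree $np^k$ for every $k\ge0$.
\end{Prop}

We shall show that the bad primes divide a short list of resultants. Recall that
the resultant of forms $F_1,\ldots,F_h\in\ZZ[x_1,\ldots,x_h]$ of positive
degrees $\delta_1,\ldots,\delta_h$ is an integer. It vanishes in an
algebraically closed field exactly when the forms have a nontrivial common zero
there. A special case of an inequality of Sombra \cite[Lemma 1.3]{So} states
that
\begin{equation} \label{eq:sombra}
  |\Res(F_1,\ldots,F_h)|\le
  \Bigl(\,\prod_{k=1}^h\|F_k\|^{1/\delta_k}\Bigr)^{\delta_1\cdots\delta_h}.
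\end{equation}
The idea of taking the roots as unknowns, and of prescribing which root serves
which derivative, comes from \cite{DG}; it is also used in \cite{CLO,Gh1,SS}.

\begin{Prop} \label{prop:bad}
  If the Conjecture holds in degree $n$, then there are fewer than $(n!)^2$ bad
  primes for $n$, and each is less than $15^{(n-1)!}$.
\end{Prop}

\begin{proof}
For $n\le2$ there are no bad primes, so let $n\ge3$. Put $x_{n-1}=x_n=0$ and
$$
  P=\prod_{j=1}^n(X-x_j)\in\ZZ[x_1,\ldots,x_{n-2}][X].
$$
Consider the maps $w$ on $\{1,\ldots,n-2\}$ with
$w(k)\in\{1,\ldots,k\}\cup\{n-1\}$ for all $k$. There are $(n-1)!$ of them. For
such a map and $1\le k\le n-2$, let
$$
  F_{w,k}=P_{n-k}(x_{w(k)})=e_k(x_{w(k)}-x_1,\ldots,x_{w(k)}-x_n),
$$
where $e_k$ is the $k$th elementary symmetric function. These are $n-2$ forms in
$n-2$ variables, of degrees $1,\ldots,n-2$. Let $R_w$ be their resultant.

A nontrivial complex zero of these forms would give a counter-example, because
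$P$ and $P_1$ share the root $0$. Hence $R_w\ne0$. On the other hand, a
counter-example over $\barF_p$ has a multiple root, which we move to $0$. Choose
a common root with each of $P_{n-1},\ldots,P_2$ in turn, and number the nonzero
roots so chosen in order of first appearance. This yields a nontrivial zero of
$F_{w,1},\ldots,F_{w,n-2}$ for one of our maps $w$. So every bad prime divides
some $R_w$.

One argument of $e_k$ is zero, and therefore
$\|F_{w,k}\|\le2^k\binom{n-1}{k}\le(2e(n-1)/k)^k$. It follows that
$$
  \prod_{k=1}^{n-2}\|F_{w,k}\|^{1/k}\le\prod_{k=1}^{n-1}\frac{2e(n-1)}{k}
  \le(2e^2)^{n-1}<15^{n-1}.
$$
By \eqref{eq:sombra} we get $|R_w|<15^{(n-1)!}$. In particular $R_w$ has fewer
than $4\,(n-1)!$ prime factors, and there are fewer than
$4\,((n-1)!)^2\le(n!)^2$ bad primes.
\end{proof}

The number of bad primes is thus far smaller than the bound for their size, and
this is what we exploit.

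\begin{proof}[Proof of Theorem A]
Part (i) follows from Propositions \ref{prop:lift} and \ref{prop:bad}. For (ii),
let $\DD$ be the set of degrees in which the Conjecture holds, and let $D(x)$ be
the number of its elements up to $x$. Put $y=\log x/(8\log_2x)$.

If $n\in\DD$ and $n\le y$, then there are at most $y^{2y}\le x^{1/4}$ bad primes
for $n$. By the prime number theorem, the interval $(\sqrt x,x/n]$ contains at
least $(1-o(1))\,x/(n\log x)$ good primes $p$, uniformly in $n$. The products
$np$ lie in $\DD$. They are distinct, since $p$ is the only prime factor of $np$
above $\sqrt x$. Using partial summation, we obtain
\begin{equation} \label{eq:boot}
  D(x)\ge(1-o(1))\frac{x}{\log x}\sum_{n\in\DD,\ n\le y}\frac1n
      \ge(1-o(1))\frac{x}{\log x}\int_1^y\frac{D(t)}{t^2}\,dt.
\end{equation}
We claim that $D(x)\ge(1-o(1))(x/\log x)\log_3x\cdots\log_jx$ for all $j\ge2$.
For $j=2$ the product is empty, and the claim holds because $\DD$ contains the
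primes. If it holds for $j$, then the integral in \eqref{eq:boot} is at least
$(1-o(1))\log_2y\cdots\log_jy$. As $\log_iy\sim\log_{i+1}x$, the claim follows
for $j+1$. Finally, the claim for $j+1$ implies (ii) for $j$.
\end{proof}

\begin{Rem} \label{rem:compare}
  If $p\le x$ exceeds the bound of \cite{SS} for $n$, then $n=O(\log_2x)$. The
  number of integers $np^k\le x$ with $n$ in this range is $O(x\log_3x/\log x)$,
  and this range also includes $n\le7$. By Theorem A with $j=4$, these account
  for a vanishing proportion of the degrees obtained here. We note that the
  determinants used in \cite{SS} would also give a bound $\exp(O(n\log n))$ for
  the number of bad primes, although this is not done there.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Few roots, or One Centre at Most}
\label{sec:roots}

The numbers $P_i(\alpha)$ are the Taylor coefficients of $P$ at $\alpha$. If $P$
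is a counter-example with few roots, then many of these coefficients must vanish
at some root. We shall see that this forces $P$ to be almost symmetric under a
rotation about that root. There can be only one such centre, and one centre
cannot serve all the derivatives.

Until the end of Lemma \ref{lem:rotation} we fix a polynomial
\begin{equation} \label{eq:Q}
  Q=\prod_{j=1}^n(1-\lambda_jY)^{\mu_j}=\sum_{k\in\ZZ}c_kY^k
\end{equation}
of degree $N$. Here $n\ge1$, the $\lambda_j$ are distinct nonzero complex
numbers, and the $\mu_j$ are positive integers. Write
$$
  F=\prod_{j=1}^n(1-\lambda_jY)=\sum_{l=0}^nf_lY^l,\qquad
  G=\frac{YFQ'}{Q}=\sum_{l=1}^ng_lY^l .
$$
Then $f_0=1$ and $g_n=Nf_n\ne0$. Comparing coefficients in $YFQ'=GQ$ gives
$$
  kc_k=\sum_{l=1}^n\bigl(g_l-(k-l)f_l\bigr)c_{k-l}.
$$
In terms of the column vectors $v_k=(c_k,\ldots,c_{k-n+1})$, this reads
\begin{equation} \label{eq:rec}
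  v_k=T(k)\,v_{k-1}\qquad(k\ge1),
\end{equation}
where $T(t)$ is the companion matrix whose first row has the entries
$(g_l+lf_l)/t-f_l$. The matrix $T(\infty)$ has the eigenvalues
$\lambda_1,\ldots,\lambda_n$. Also $\det T(t)=\pm f_n(N+n-t)/t$, so that $T(k)$
is invertible for $1\le k\le N$.

\begin{Lem} \label{lem:run}
  No $n$ consecutive terms of $c_0,\ldots,c_N$ all vanish.
\end{Lem}

\begin{proof}
Otherwise $v_k=0$ for some $k$ with $0\le k\le N$, and \eqref{eq:rec} gives
$c_N=0$.
\end{proof}

B\'ezivin \cite{Be} and Methfessel \cite{Me} showed that the zeros of a
recurrence such as \eqref{eq:rec} consist of finitely many arithmetic
progressions and a set of density zero; see also \cite{BBY}. That statement is
empty for a sequence which is eventually zero. We need the following finite
version, whose bounds do not depend on the $\lambda_j$ or the $\mu_j$.

\begin{Prop} \label{prop:zeros}
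  For every integer $L\ge1$ there is a positive integer $M\le(4nL)^n$ for which
  at least one of the following holds.
  \begin{itemize}
    \item[(a)] We have $c_k=0$ for all $k$ in some residue class modulo $M$.
    \item[(b)] Every set of $s$ consecutive integers in $[0,N]$ contains at most
      $$ \frac{ns}{L}+2nL^{n+2}M $$
      integers $k$ with $c_k=0$.
  \end{itemize}
\end{Prop}

\begin{proof}
By Dirichlet's theorem on simultaneous approximation, we can choose
$M\le(4nL)^n$ such that
\begin{equation} \label{eq:sector}
  |\arg\lambda_j^M|<\frac{\pi}{2nL}\qquad(1\le j\le n).
\end{equation}

\emph{Step 1: linear forms.} Define a bijection $\phi$ of the space $\CC(t)^n$
of row vectors by
$$
  (\phi\ell)(t)=\ell(t+M)\,T(t+M)\cdots T(t+2)\,T(t+1).
$$
It is $\CC$-linear, and semilinear with respect to the substitution
$t\mapsto t+M$. Put $\ell_0=(1,0,\ldots,0)$ and $\ell_i=\phi^i\ell_0$ for
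$i\in\ZZ$. For $i\ge1$ we have
$$
  \ell_i=\ell_0\,T(t+iM)\cdots T(t+1),\qquad
  \ell_{-i}=\ell_0\,\bigl(T(t)\cdots T(t-iM+1)\bigr)^{-1}.
$$
Hence, for integers $k$ and $i$ with $0\le k\le N$ and $k+iM\ge0$, the vector
$\ell_i$ is regular at $t=k$, and
\begin{equation} \label{eq:eval}
  c_{k+iM}=\ell_i(k)\,v_k.
\end{equation}
Let $U$ be the $\CC(t)$-span of the $\ell_i$ with $i\ge0$, and let $\rho\le n$
be its dimension. The subspace $\phi U\subseteq U$ also has dimension $\rho$. So
$\phi U=U$, and $U$ contains $\ell_i$ for every $i\in\ZZ$.

\emph{Step 2: any $\rho$ of the vectors $\ell_0,\ldots,\ell_{L-1}$ form a basis
of $U$.} Let $\OO\subset\CC(t)$ be the local ring at infinity, a discrete
valuation ring with uniformiser $t^{-1}$. The $\ell_i$ with $i\ge0$ generate an
$\OO$-submodule $\Lambda$ of $\OO^n$, which is free of rank $\rho$. For each
$h\ge0$, the map $\phi$ sends $t^{-h}\OO^n$ and $t^{-h}\Lambda$ into themselves.
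On $t^{-h}\OO^n/t^{-h-1}\OO^n$ it acts as the matrix $T(\infty)^M$. Its
eigenvalues on the finite-dimensional complex vector space $\OO^n/t^{-h}\OO^n$
are therefore among the $\lambda_j^M$.

By the elementary divisor theorem,
$\Lambda\cap t^{-h}\OO^n\subseteq t^{-1}\Lambda$ for large $h$. Thus
$V=\Lambda/t^{-1}\Lambda$ is a subquotient of $\OO^n/t^{-h}\OO^n$, compatibly
with $\phi$. It has dimension $\rho$ over $\CC$ and is spanned by the images of
the $\phi^i\ell_0$ with $i\ge0$. Consequently
$$
  V\cong\CC[z]/\bigl((z-\xi_1)\cdots(z-\xi_\rho)\bigr),\qquad\ell_i\mapsto z^i,
$$
where $\xi_1,\ldots,\xi_\rho$ are among the $\lambda_j^M$, possibly with
repetitions.

Let $0\le i_1<\cdots<i_\rho<L$. The determinant of $z^{i_1},\ldots,z^{i_\rho}$
with respect to the basis $1,z,\ldots,z^{\rho-1}$ is a polynomial in the
$\xi_a$. For distinct $\xi_a$ it equals $\det(\xi_a^{i_b})/\det(\xi_a^{b-1})$,
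so it is a Schur polynomial, of degree less than $nL$. A Schur polynomial is a
nonempty sum of monomials with positive coefficients \cite[I.5]{Mac}. By
\eqref{eq:sector}, each of these monomials has positive real part at
$(\xi_1,\ldots,\xi_\rho)$. So the determinant is nonzero. By Nakayama's lemma,
$\ell_{i_1},\ldots,\ell_{i_\rho}$ generate $\Lambda$, and hence they span $U$.

\emph{Step 3: counting.} For each set $I\subseteq\{0,\ldots,L-1\}$ with $\rho$
elements, choose a nonzero $\rho\times\rho$ minor of the matrix with rows
$\ell_i$, $i\in I$. Call an integer $k\ge0$ \emph{exceptional} if one of the
chosen minors vanishes at $k$. The entries of $(t+1)\cdots(t+iM)\,\ell_i$ are
polynomials of degree at most $iM$, so each minor accounts for at most $nLM$
such integers. Altogether there are at most $nL^{n+1}M$ exceptional integers.

Suppose that $k\in[0,N]$ is not exceptional, and that $c_{k+iM}=0$ for all $i$
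in one of the sets $I$. By Cramer's rule, every $\ell_{i'}$ with $k+i'M\ge0$ is
a linear combination of the $\ell_i$, $i\in I$, with coefficients regular at
$k$. Now \eqref{eq:eval} shows that $c_{k+i'M}=0$. Since coefficients with
negative index vanish anyway, (a) holds.

So if (a) fails, then for each non-exceptional $k\in[0,N]$ fewer than $n$ of the
numbers $c_k,c_{k+M},\ldots,c_{k+(L-1)M}$ vanish. Split the given $s$ integers
into residue classes modulo $M$, and each class into blocks of $L$ successive
members, the last block possibly being shorter. There are at most $s/L+M$
blocks. A block contains fewer than $n$ zeros unless its first member is
exceptional. The number of zeros is therefore at most
$n(s/L+M)+L\cdot nL^{n+1}M$, which gives (b).
\end{proof}

In case (a), the polynomial $Q$ is almost symmetric. The proof is the Wronskian
argument of Brownawell and Masser \cite{BM} and Voloch \cite{Vo}.

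\begin{Lem} \label{lem:rotation}
  If $c_k=0$ for all $k$ in a residue class modulo $M$, then there is a root of
  unity $\zeta\ne1$ such that $|\ord_{\zeta y}Q-\ord_yQ|\le nM^3$ for all
  $y\in\CC$.
\end{Lem}

\begin{proof}
For $k$ in the given class we have $\sum_{\omega^M=1}\omega^{-k}Q(\omega Y)=0$.
Choose a minimal linearly dependent subfamily $A_j=Q(\omega_jY)$, $1\le j\le h$,
where the $\omega_j$ are distinct and $2\le h\le M$. Let $W_j$ be the Wronskian
of the $h-1$ polynomials other than $A_j$. By minimality, $W_1$ and $W_2$ are
nonzero and their quotient is constant.

Put $E=\prod_jF(\omega_jY)$. If $A_j^{(l)}$ is the usual $l$th derivative, then
$E^lA_j^{(l)}/A_j$ is a polynomial of degree at most $lhn$. With
$b=\binom{h-1}{2}$, it follows that
$$
  W_j=\frac{A_1\cdots A_h}{A_j}\cdot\frac{\Delta_j}{E^b},
$$
where $\Delta_j$ is a polynomial of degree at most $bhn\le nM^3$. Hence
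$A_1/A_2$ is a constant multiple of $\Delta_1/\Delta_2$, and its order at any
point is at most $nM^3$ in absolute value. Take $\zeta=\omega_1/\omega_2$.
\end{proof}

We return to $P$. Unless one root carries nearly all of the degree, the
condition in the Conjecture fails for many derivatives at once.

\begin{Prop} \label{prop:coprime}
  Let $P\in\CC[X]$ have degree $d$ and exactly $r\ge2$ distinct roots. Let $m$
  be the largest multiplicity of a root, and put $s=d-m$. If $s\ge(2r)^{12r}$,
  then at least $s/(3r)$ of the derivatives $P_m,\ldots,P_{d-1}$ are coprime
  to $P$.
\end{Prop}

\begin{proof}
Let $\alpha$ be a root, of multiplicity $m_\alpha$. Up to a nonzero constant,
$P(\alpha+Y)$ equals $Y^{m_\alpha}Q(Y)$, where $Q$ has the form \eqref{eq:Q}
with $n=r-1$ and $N=d-m_\alpha$. We have $P_i(\alpha)=0$ if and only if
$c_{i-m_\alpha}=0$. As $i$ runs from $m$ to $d-1$, the index $i-m_\alpha$ runs
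through $s$ consecutive integers in $[0,N]$. Apply Proposition \ref{prop:zeros}
with $L=2r^3$. The resulting modulus is at most $M_0=(8r^4)^{r-1}$. Call
$\alpha$ a \emph{centre} if (a) holds.

Suppose that there are two centres $\alpha\ne\alpha'$. By Lemma
\ref{lem:rotation}, there are rotations
$$
  \sigma(z)=\alpha+\zeta(z-\alpha),\qquad\sigma'(z)=\alpha'+\zeta'(z-\alpha'),
$$
with $\zeta,\zeta'\ne1$, each of which changes $\ord_zP$ by at most $B=rM_0^3$,
for every $z\in\CC$. The same is then true of their inverses. Since
$$
  \sigma\sigma'(z)-\sigma'\sigma(z)=(1-\zeta)(1-\zeta')(\alpha-\alpha')\ne0,
$$
their commutator $\tau$ is a nontrivial translation. It changes $\ord_zP$ by at
most $4B$. Let $z$ be a root of multiplicity $m$. One of the $r+1$ distinct
points $z,\tau z,\ldots,\tau^rz$ is not a root, so $m\le4rB$. This gives
$$
  s<d\le rm\le4r^3M_0^3=2^{9r-7}r^{12r-9}<(2r)^{12r},
$$
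contrary to the hypothesis.

Hence there is a root $\alpha_0$ such that (b) holds for all the other roots. By
Lemma \ref{lem:run}, we have $P_i(\alpha_0)\ne0$ for at least
$\lfloor s/(r-1)\rfloor\ge s/r$ values of $i$ in $[m,d-1]$. By (b), the number
of $i$ in this range for which $P_i$ vanishes at one of the other roots is at
most
$$
  r\Bigl(\frac{rs}{L}+2rL^{r+1}M_0\Bigr)
  =\frac{s}{2r}+2^{4r-1}r^{7r+1}\le\frac{s}{2r}+\frac{s}{6r}.
$$
At least $s/(3r)$ values of $i$ remain.
\end{proof}

It remains to exclude a dominant root, and here reduction modulo primes does the
work. The next lemma is the argument of \cite[Proposition 2.6]{BLSW}, phrased
with valuations as in \cite{DJ}.

\begin{Lem} \label{lem:padic}
  Let $P\in\CC[X]$ be a counter-example of degree $d$, let $\alpha$ be a root,
  and let $q>1$ be a power of a prime $p$ with $q\mid d$. Then there is a
  nonempty set of roots, not containing $\alpha$, whose multiplicities add up to
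  a multiple of $q$.
\end{Lem}

\begin{proof}
Extend the $p$-adic valuation to $\CC$. After an affine change of variable,
$\alpha=0$ and the least valuation of a root is $0$. The reduction
$\bar P=\sum_la_lX^{d-l}$ of $P$ shares a root with each of
$\bar P_1,\ldots,\bar P_{d-1}$.

Suppose that $a_j\ne0$ for some $j$ not divisible by $q$, and take the least
such $j$. Then $1\le j\le d-1$, and
$$
  \bar P_{d-j}=\sum_{l\le j}\binom{d-l}{j-l}a_lX^{j-l}.
$$
If $l<j$ and $a_l\ne0$, then $q$ divides $d-l$ but not $j-l$, so the binomial
coefficient vanishes modulo $p$. Thus $\bar P_{d-j}$ is the nonzero constant
$a_j$, which is absurd. Hence $\bar P$ is a polynomial in $X^q$, and its number
of nonzero roots, counted with multiplicity, is divisible by $q$. The roots of
$P$ of valuation $0$ therefore form a set as required.
\end{proof}

We are ready for our second theorem.

\begin{proof}[Proof of Theorem B]
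Let $P$ be a counter-example of degree $d$. Both bounds increase with $r$, so we
may assume that $P$ has exactly $r$ distinct roots. Let $\alpha$ be a root of
largest multiplicity $m$, and put $s=d-m$. Proposition \ref{prop:coprime} gives
$s<(2r)^{12r}$.

Each of the $2^{r-1}-1$ nonempty sets of roots not containing $\alpha$ has total
multiplicity at most $s$. By Lemma \ref{lem:padic}, every prime power $q\mid d$
divides one of these totals, and so $d$ divides their product. Therefore
$$
  q<(2r)^{12r}\qquad\text{and}\qquad d\le s^{2^{r-1}}<(2r)^{6r2^r},
$$
which proves the first assertion.

If $r\le\log\log d$, then $2^r\le(\log d)^{\log2}$, and the second inequality
fails for large $d$. If $r\le\log d/(\log\log d)^2$ and $d$ is large, the first
inequality shows that every prime factor of $d$ is less than
$d^{12/\log\log d}$. Such $d$ have density zero. Indeed, by Dickman's theorem
\cite[III.5]{Te}, the integers $d$ without a prime factor above $d^\varepsilon$
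have a density that tends to $0$ with $\varepsilon$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples and Counter-Examples}
\label{sec:examples}

Theorem B has no analogue in characteristic $p$. For each power $q>1$ of $p$,
the polynomial $P=X^q(X-1)$ has just two roots. Its derivatives
$P_1,\ldots,P_{q-1}$ vanish at $0$, and $P_q=X-1$. The case $q=p$ is
\cite[Proposition 3.1]{BLSW}.

In characteristic $0$, the number $s/(3r)$ in Proposition \ref{prop:coprime} has
the right order of magnitude. Take $P=X^m(X^{r-1}-1)^m$, so that $s=(r-1)m$.
Then $P_i(0)\ne0$ for exactly $s/(r-1)$ indices $i<d$, and no other derivative
of order less than $d$ is coprime to $P$.

\begin{Rem}
  Without a restriction on the number of roots, the Taylor coefficients can
  vanish along a progression at many roots. Let $P=((X+1)^n-X^n)/n$, and let
  $\zeta$ be a root of unity of order $h>1$, where $h\mid n$. At the root
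  $\alpha=1/(\zeta-1)$ we have
  $$
    nP_i(\alpha)=\binom ni\alpha^{n-i}(\zeta^{n-i}-1),
  $$
  which vanishes whenever $h\mid i$. So $P$ shares a root with $P_i$ for every
  $i$ that is not coprime to $n$. The uniqueness of the centre, on which our
  proof rests, does not extend to arbitrary polynomials.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computational aspects}
\label{sec:computational}

None of our proofs uses a computer, but the bounds can be compared with
computed data. For $n=7$, the bound $15^{(n-1)!}$ has $847$ digits, while the
largest of the $366$ bad primes has $135$ digits \cite{CLO}. For $n=12$, where
the Conjecture is known, Theorem A gives all degrees $12p^k$ with $p>15^{11!}$.
This threshold has fewer than $5\cdot10^7$ digits; the one from \cite{SS} has
more than $10^{12}$.

For fixed $r$, Theorem B leaves finitely many degrees. In each of them there are
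finitely many ways to choose the multiplicities and to assign a root to each
derivative, and every choice is a system of polynomial equations in at most $r$
unknowns. So for each $r$, the Conjecture for polynomials with at most $r$
distinct roots, in all degrees at once, is decided by a finite Gr\"obner basis
computation. With the present constants this is out of practical reach already
for $r=5$.

\end{document}
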